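# Phonon dispersion law of a non-relativistic superfluid at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the thermal shift of the phonon energy of a three-dimensional superfluid with a concave acoustic branch. The result is complete through seventh order in the momentum $p$ and the temperature $T$, for any value of $p/T$. Collinear two-loop diagrams enter at this order, and we reduce their sum to a single integral of elementary functions. At low momentum we obtain the collisionless speed of sound in closed form through order $T^6$, two powers of $T$ beyond the law of Andreev and Khalatnikov. A separate kinetic computation reproduces the two-loop term. We also correct the $T^4$ term of Escobedo and Manuel, which removes the discrepancy that they reported between effective field theory and kinetic theory.

## I. Introduction

At low temperature the only excited states of a neutral superfluid are its phonons. Their interactions are described by an effective field theory (EFT), which applies whether or not the constituents are weakly coupled [1,2]. The thermal shift of the phonon energy is one of its basic predictions.

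Andreev and Khalatnikov found from kinetic theory that the collisionless speed of sound changes as $T^4\ln T$ [3]. The frequency dependence at that order was studied soon afterwards [4], and the dilute Bose gas was treated microscopically [5]. Escobedo and Manuel [6] computed the $T^4$ term both in the EFT and in kinetic theory, and obtained different answers. They suggested that the Landau interaction between phonons might account for the difference.

Later work has addressed the thermal equation of state [7], one-loop damping and the $T=0$ shift in the Bose gas [8], and four- and five-phonon collision rates [9,10]. The rate calculations rest on the small-angle enhancement discovered by Landau and Khalatnikov [11]. Its effect on higher loops has been analysed for damping in two dimensions [12]. To our knowledge, the real thermal shift of a general three-dimensional superfluid has not been obtained beyond its leading order.

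Here we compute the next order. The main results are Eqs. (21) and (22). We find that the Landau interaction first contributes at order $T^6$, and that the EFT and kinetic theory agree at order $T^4$.

Section II sets up the EFT and its power counting. Sections III and IV contain the one- and two-loop computations, which are combined in Sec. V. Section VI gives the kinetic check, Sec. VII treats the unitary Fermi gas, and Sec. VIII concludes. Two computations are placed in appendices. We set $\hbar=k_B=1$.

## II. The phonon effective field theory and its power counting

The Lagrangian is $P(X)$ plus local terms with more derivatives [2]. Here $P$ is the $T=0$ pressure and $X=\mu-\partial_t\varphi-(\nabla\varphi)^2/2m$. We assume short-range forces, and Galilean, parity and time-reversal invariance. Every field in a vertex carries a derivative. After a linear field redefinition, the propagator at next-to-leading order (NLO) is $1/(\omega^2-E_q^2)$, with

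$$E_q=cq(1-\gamma q^2). \tag{1}$$

Unless stated otherwise we take $\gamma>0$, as in Ref. [3], and hold the mass density $\rho$ fixed. We define

$$u=\frac{\rho}{c}\frac{\partial c}{\partial\rho},\quad w=\frac{\rho^2}{c}\frac{\partial^2c}{\partial\rho^2},\quad \gamma_j=\frac{\rho^j}{c}\frac{\partial^j(c\gamma)}{\partial\rho^j},\quad A=1+u,\quad G=\frac{A^2}{4\pi^2\rho},$$

and assume $A\neq0$. The $T=0$ dispersion law is [6,13]

$$\epsilon(q,0)=E_q+\frac{G}{30}\,q^5\left[\ln\frac q\Lambda-\frac{47}{60}\right]+\dots \tag{2}$$

This equation defines the physical scale $\Lambda$, which absorbs the $q^5$ coupling. We also use

$$L(q)=\ln\frac{3|\gamma|q^2}{2},\qquad \ell(q)=q\ln|q|,\qquad n(q)=n_B(cq),\qquad \nu(q)=-\frac{dn}{dq},$$

where $n_B$ is the Bose distribution.

Let $p\sim T/c\sim Q$. A loop at generic angles costs a factor $Q^4/\rho c$, so the one-loop shift is of order $Q^5$, up to logarithms.

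Energy denominators are reduced to $c\gamma Q^3$ when the lines at a cubic vertex are collinear within $\theta^2\sim\gamma Q^2$. An additional loop in that region brings a measure $d\omega\,d^3k\sim c\gamma^2Q^8$. With the rules of Sec. IV A, it also brings three propagators of size $1/c\gamma Q^2$ and a squared coupling of order $cG$. It therefore costs only

$$\varepsilon=\frac{GQ^2}{c\gamma}. \tag{3}$$

The remaining configurations are counted as follows.

- A quartic vertex, or a gradient correction to a cubic vertex, costs a further factor of order $Q^2$ in the collinear region.
- A wide-angle loop is enhanced only as an on-shell energy shift of a collinear line. Its relative size is then $GQ^5/c\gamma Q^3=\varepsilon$. The $q^5$ coupling enters in the same way.
- A group of lines collinear along a direction other than $\mathbf p$ becomes a vacuum subdiagram once the far off-shell lines are contracted. No external frequency flows through it. Its frequency sums give divided differences of $n_B$, in which the small denominators cancel.
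- Lines with momenta $k\ll Q$ are suppressed by phase space and by the derivative couplings.

Through order $Q^7$ we thus need the one-loop self-energy at NLO, and the collinear two-loop self-energy with the leading cubic vertex and the full fifth-order energy shifts. The omitted terms are of order $Q^9$, up to logarithms.

## III. One-loop phonon self-energy at NLO

### A. Form of the forward amplitude

The thermal one-loop shift is

$$\delta\epsilon_1(p)=\int\!\frac{d^3q}{(2\pi)^3}\,n_B(E_q)f(\mathbf p,\mathbf q)=\frac1{4\pi^2\rho}\int_0^\infty\!dq\,q^2n_B(E_q)\,\mathcal F(p,q). \tag{4}$$

Here $4E_pE_qf$ is the tree-level forward scattering amplitude, $\mathcal F=2\rho\langle f\rangle$, and the brackets average over $t=\cos\theta$. If $W$ denotes the cubic vertex,

$$f=\left[\frac{1}{4E_pE_q}\,\frac{W^2}{(E_p+E_q)^2-E_{|\mathbf p+\mathbf q|}^2}-(q\to-q)\right]+f_4+\frac{\rho}{c^2}\,\partial_\rho E_p\,\partial_\rho E_q. \tag{5}$$

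The replacement $q\to-q$ is made at fixed $t$, and $f_4$ comes from the quartic vertex. The last term converts from fixed $\mu$ to fixed $\rho$, through the shift $\delta\mu=m\int d^3q\,n_B\,\partial_\rho E_q/(2\pi)^3$. The function $f$ is symmetric in $p$ and $q$, and odd in each.

We now show that $\mathcal F$ contains only four constants at NLO. Because of the derivative couplings, $W$ is divisible by $pq$ and the forward quartic vertex by $p^2q^2$. Hence $f$ is a power series in $p,q$ with coefficients polynomial in $t$, apart from one simple pole in each channel.

To locate the pole in the first channel, define $r$ by $E_r=E_p+E_q$. Then

$$r=(p+q)(1+3\gamma pq+\dots),\qquad t_*=\frac{r^2-p^2-q^2}{2pq}=1+3\gamma(p+q)^2\,[1+O(\gamma Q^2)].$$

The last bracket is again a power series. The pole term is $R/[2\rho(t_*-t)]$, where

$$\frac{R}{2\rho}=\frac{r\,W^2}{8pq\,E_pE_qE_rE'_r}.$$

At the pole all three legs are on shell. There $W$ is a symmetric power series in three signed energies that sum to zero, and it vanishes with each of them. It therefore has the form $E_pE_qE_r[b_0+b_1(p^2+pq+q^2)+\dots]$. Moreover,

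$$\frac{rE_pE_qE_r}{pqE_r'}=c^2(p+q)^2\left[1+9\gamma pq+\gamma(p^2+pq+q^2)+\dots\right].$$

To this order it follows that, for some constants $a$ and $\eta$,

$$R(p,q)=(p+q)^2\left[a(1+9\gamma pq)+\eta\,(p^2+pq+q^2)\right]. \tag{6}$$

The average of $1/(t_*-t)$ is $-L(p+q)/2$ plus a power series. The symmetries of $f$ then give

$$\mathcal F=-\tfrac12R(p,q)L(p+q)+\tfrac12R(p,-q)L(p-q)+pq\left[\alpha_1+\alpha_2(p^2+q^2)\right]. \tag{7}$$

All four constants can be read from the limit

$$\lim_{p\to0}\frac{\mathcal F}{p}=-\left[2aq+3(\eta+3\gamma a)q^3\right]L(q)+(\alpha_1-2a)q+(\alpha_2-2\eta)q^3. \tag{8}$$

### B. The low-momentum limit

For $p\to0$ the external phonon acts as a slowly varying background, with density $\rho+\delta\rho$ and velocity $\mathbf v=\hat{\mathbf p}\,c\,\delta\rho/\rho$. Galilean invariance fixes the energy of a thermal phonon in this background to be $E_q(\rho+\delta\rho)+\mathbf q\cdot\mathbf v$ [1,11]. Gradients of the background cost additional powers of $p$. The perturbation is therefore

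$$cq(u_q+t)\frac{\delta\rho}{\rho}+\frac{cq\,w_q}{2}\left(\frac{\delta\rho}{\rho}\right)^2,\qquad u_q=u-\gamma_1q^2,\quad w_q=w-\gamma_2q^2.$$

The one-phonon matrix element in unit volume is $|\delta\rho|^2=\rho p/2c$. Taking the second term at first order and the first term at second order gives

$$\lim_{p\to0}\frac{\delta\epsilon_1}{p}=\frac1{4\pi^2\rho}\int_0^\infty\!dq\left[q^3w_q\,n_B-q^4\Phi\,\frac{dn_B}{dq}\right]. \tag{9}$$

With $s=c/E_q'$, the function $\Phi$ is

$$\Phi=s\left\langle\frac{t(u_q+t)^2}{s-t}\right\rangle=s\left[(u_q+s)^2\left(\frac s2\ln\frac{s+1}{s-1}-1\right)-\frac13\right].$$

Expanding in $q$ yields

$$\Phi=-\tfrac12\left[A^2+(\eta+3\gamma A^2)q^2\right]L(q)-A^2-\tfrac13-\left(\eta+\gamma+\tfrac34\gamma A^2\right)q^2, \tag{10}$$

where we have anticipated the identification

$$\eta=3\gamma A^2+2A(3\gamma-\gamma_1). \tag{11}$$

Equation (9) holds for any isotropic occupation, so $\mathcal F/p\to qw_q+q^{-2}\partial_q(q^4\Phi)$. Comparison with Eq. (8) confirms Eq. (11) and gives

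$$a=A^2,\qquad\alpha_1=w-\tfrac43-3A^2,\qquad\alpha_2=-\gamma_2-6\gamma-5\eta-\tfrac{15}2\gamma A^2. \tag{12}$$

This fixes the one-loop shift for every $p/T$. Appendix A obtains $a$ and $\alpha_1$ directly from the Lagrangian.

## IV. Two-loop phonon self-energy

### A. Collinear Feynman rules

Take $\mathbf p$ as the longitudinal axis. A collinear line with signed longitudinal momentum $k$ has propagator $k/(\omega-\mathcal E_k)$, where

$$\mathcal E_k=c\left(k+\frac{k_\perp^2}{2k}-\gamma k^3\right).$$

Negative $k$ represents the negative-frequency pole. The residue (6) fixes the cubic coupling to be $g^2=cA^2/2\rho=2\pi^2cG$. An amputated diagram is multiplied by the external longitudinal momentum to give an energy shift.

For two lines $y,z$ with relative transverse momentum $\boldsymbol\kappa=(z\mathbf y_\perp-y\mathbf z_\perp)/(y+z)$,

$$\mathcal E_y+\mathcal E_z-\mathcal E_{y+z}=3c\gamma\,yz(y+z)\,v,\qquad v=1+\frac{\kappa^2}{6\gamma y^2z^2}\ge1. \tag{13}$$

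Up to relative corrections of order $\gamma Q^2$, the thermal factor of a line is $h_k=\frac12\coth(ck/2T)$. The basic Matsubara sum is then

$$-T\sum_\omega\frac1{(\omega-\mathcal E_y)(\Omega-\omega-\mathcal E_z)}=\frac{H_{yz}}{\Omega-\mathcal E_y-\mathcal E_z},\qquad H_{yz}=h_y+h_z. \tag{14}$$

From now on $x+y+z=p$, and $\bar x=p-x$, and likewise for $\bar y,\bar z$. Applying Eq. (14) twice gives the three-line weight

$$H_{xyz}=H_{x\bar x}H_{yz}=\frac{\sinh(cp/2T)}{4\sinh(cx/2T)\sinh(cy/2T)\sinh(cz/2T)}.$$

The product $xyzH_{xyz}$ is symmetric, bounded and exponentially decreasing. We may therefore relabel the longitudinal variables freely, and all of them run over the real line. Splitting $h$ into its vacuum and thermal parts gives the moments

$$\int\! dx\,x\bar x\,H_{x\bar x}=\frac{p(p^2+\tau)}6,\qquad\int\! dx\,x^2\bar x^2H_{x\bar x}=\frac{p(p^4-\tau^2)}{30},\qquad\tau=\left(\frac{2\pi T}{c}\right)^2. \tag{15}$$

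### B. Self-energy insertions

Let $\sigma(k)$ be the complete fifth-order on-shell shift. Equation (2) and the leading part of Eq. (7) combine into

$$\sigma(k)=G\int\! dy\,y^2z^2H_{yz}\ln\frac{|y|}{\Lambda}+Ck,\qquad y+z=k, \tag{16}$$

where $C$ does not depend on $k$. Indeed, the vacuum part of $H$ gives the $q^5$ term of Eq. (2). The thermal part of $h_z$ gives the logarithms of Eq. (7), and the thermal part of $h_y$ gives a term linear in $k$.

At frequency $\mathcal E_k-D$, Eqs. (13) and (14) give for the one-loop self-energy

$$\sigma(k)+\frac G4\int\! dy\,y^2z^2H_{yz}\ln\left(1+\frac{D}{3c\gamma kyz}\right).$$

We insert this on the line $\bar x$ of the bubble $p\to(x,\bar x)$. All poles of the dressed line lie within $O(c\gamma Q^3)$ of $c\bar x$. The frequency sum therefore still gives $H_{x\bar x}$, and it sets $D=3c\gamma\,px\bar x\,v$. The other line contributes equally. We must also evaluate the bubble at the shifted frequency $\mathcal E_p+\sigma(p)$. These terms add up to

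$$\Sigma_a=\frac{G}{12c\gamma p}\int\! dx\,x\bar xH_{x\bar x}\left[\sigma(x)+\sigma(\bar x)-\sigma(p)+\frac G2\int\! dy\,y^2z^2H_{yz}\int_1^\infty\!\frac{dv}{v^2}\ln\left(1+\frac{px}{yz}v\right)\right].$$

The constant $C$ cancels. Since $px+yz=\bar y\bar z$, the real part of the $v$ integral is $[\ell(\bar y\bar z)-\ell(px)-\ell(yz)]/yz$. With momenta inside logarithms measured in units of $\Lambda$, we obtain

$$\mathrm{Re}\,\Sigma_a=\frac{G^2}{12c\gamma p}\left[\int\! dx\,dy\,xyzH_{xyz}F_a-\frac{p(p^2+\tau)}6\int\! dx\,x^2\bar x^2H_{x\bar x}\ln|x|\right], \tag{17}$$

$$F_a=\frac{\bar x}2\left[\ell(\bar y\bar z)-\ell(px)+\ell(yz)\right].$$

### C. Vertex correction and the two-loop sum

In the other two-loop diagram a phonon is exchanged between the two lines of the bubble. Appendix B shows that

$$\mathrm{Re}\,\Sigma_b=\frac{G^2}{12c\gamma p}\int\! dx\,dy\,xyzH_{xyz}F_b, \tag{18}$$

$$F_b=\bar y\bar z\left[\ell(p)+\ell(x)+\ell(y)+\ell(z)-\ell(\bar x)-\ell(\bar y)-\ell(\bar z)\right].$$

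Both diagrams carry the same symmetric weight. We sum $F_a+F_b$ over cyclic permutations of $x,y,z$ and collect each logarithm, using $\bar x\bar y+\bar y\bar z+\bar z\bar x=p^2+xy+yz+zx$. Under the integral this amounts to

$$F_a+F_b\;\to\;\tfrac13p^3\ln p+x(p^2+x\bar x)\ln|x|-\bar x^2(p+x)\ln|\bar x|. \tag{19}$$

The right side does not depend on $y$, so Eq. (15) performs the $y$ integral.

We next exchange $x$ and $\bar x$ in the last term of Eq. (19), and add the last term of Eq. (17). The coefficient of $\frac16x\bar xH_{x\bar x}\ln|x|$ becomes

$$(\bar x^2+\tau)x(p^2+x\bar x)-(x^2+\tau)x^2(p+\bar x)-(p^2+\tau)px\bar x=-px^3(p+\bar x).$$

For the $\ln p$ term, Eq. (15) gives

$$\int\! dx\,x\bar x(\bar x^2+\tau)H_{x\bar x}=\frac{p(p^2+\tau)(p^2+4\tau)}{20}.$$

The real two-loop shift is therefore

$$\Sigma_2(p,T)=\frac{G^2}{72c\gamma}\left[\frac{p^3(p^2+\tau)(p^2+4\tau)}{60}\ln\frac p\Lambda-\int_{-\infty}^\infty\!dx\,x^4(p-x)(2p-x)\,(h_x+h_{p-x})\ln\frac{|x|}\Lambda\right]. \tag{20}$$

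## V. The phonon dispersion relation

Collecting the two contributions, the real part of the phonon energy obeys, at fixed $cp/T$,

$$\boxed{\;\epsilon(p,T)-\epsilon(p,0)=\frac1{4\pi^2\rho}\int_0^\infty\!dq\,q^2n_B(E_q)\,\mathcal F(p,q)+\Sigma_2(p,T)-\Sigma_2(p,0)\;} \tag{21}$$

with an error of order $Q^9$, up to logarithms. The function $\mathcal F$ is given by Eqs. (6), (7), (11) and (12). The only input is the $T=0$ spectrum and its dependence on the density. The imaginary part at this order is the four-phonon damping of Refs. [9,11].

We define the collisionless velocity shift $\delta c$ by dividing each order of Eq. (21) by $p$ and letting $cp/T\to0$. Physically this means $\varepsilon\ll cp/T\ll1$. The lower bound keeps the collision rate $\sim\varepsilon^2c\gamma Q^3$ of thermal phonons below the corrections $\sim\varepsilon c\gamma pQ^2$ to the energy denominators that we have retained.

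At one loop we integrate the first term of Eq. (9) by parts and substitute $q=k+\gamma k^3$, where $E_q=ck$. At two loops $h_x+h_{p-x}\to-p\,\nu(|x|)$, so that

$$\delta c_2\equiv\lim_{p\to0}\frac{\Sigma_2}{p}=\frac{G^2}{36c\gamma}\int_0^\infty\!dq\,q^6\nu(q)\ln\frac q\Lambda .$$

The remaining integrals follow from $\int_0^\infty dq\,q^j\nu=\Gamma(j+1)\zeta(j)(T/c)^j$ and its derivative in $j$. They set the argument of each logarithm to

$$k_j=\frac Tc\exp\left[\psi(j+1)+\frac{\zeta'(j)}{\zeta(j)}\right],\qquad k_4\simeq4.231\,\frac Tc,\qquad k_6\simeq6.425\,\frac Tc,$$

where $\psi$ is the digamma function. We find

$$\boxed{\begin{aligned}\delta c={}&\frac{\pi^2T^4}{15\rho c^4}\left[\frac w4-\frac13-A^2-\frac{A^2}2L(k_4)\right]\\&+\frac{4\pi^4T^6}{21\rho c^6}\left[\gamma\left(w-\frac73-\frac{23}4A^2\right)-\frac{\gamma_2}6-\eta-\frac{\eta+7\gamma A^2}2L(k_6)\right]\\&+\frac{\pi^2A^4T^6}{756\,\rho^2\gamma c^7}\ln\frac{k_6}\Lambda\end{aligned}} \tag{22}$$

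with an error of order $T^8$, up to logarithms. At a given $\Lambda$, the two-loop term grows as $1/\gamma$ when the branch becomes less curved.

The first line also holds for $\gamma<0$, with principal values in the angular integrals. It coincides with the kinetic result of Ref. [6], whose constant $27$ inside the logarithm is the rounded value of $3(ck_4/T)^2/2\simeq26.85$. It differs from the EFT result of that paper, for the reasons given in Appendix A.

Equation (20) also shows that the dispersion law at $T>0$ is not analytic at low momentum. It contains the term

$$\frac{A^4T^4}{1080\,\rho^2\gamma c^5}\,p^3\ln p ,$$

which has the same $p^3T^4$ scaling as the low-momentum four-phonon damping rate [9].

## VI. The two-loop correction to the speed of sound from kinetic theory

We now derive $\delta c_2$ without any frequency sums. Consider the collisionless kinetic equation with phonon energy $E_q+\sigma(q)$ and Landau interaction $f$. At small relative angle $\vartheta$, Eq. (5) gives

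$$f(\mathbf q,\mathbf k)=\frac{A^2}{\rho}\sum_\pm\frac{\pm(q\pm k)^2}{\vartheta^2+6\gamma(q\pm k)^2}.$$

Write $\int_{\mathbf q}=\int d^3q/(2\pi)^3$. For phonons at a small angle $\theta$ to the sound wave, the linearized equations are

$$\left[d_q-\sigma'(q)+\sigma'(0)\right]\delta n_{\mathbf q}=\nu(q)\left[qU+\int_{\mathbf k}f\,\delta n_{\mathbf k}\right],\qquad\delta c=\frac{cA^2}{2\rho U}\int_{\mathbf q}q\,\delta n_{\mathbf q},$$

where $U=cA\,\delta\rho/\rho$ and $d_q=c(\theta^2+6\gamma q^2)/2$.

We iterate once in $\sigma'$ and $f$, and use Eq. (B3) for the double angular integral. This gives

$$\delta c_2=\frac G{6c\gamma}\int_0^\infty\!dq\,q^2\nu\,[\sigma'(q)-\sigma'(0)]+\frac{G^2}{6c\gamma}\int_0^\infty\!dq\,dk\,q^2k^2\nu(q)\nu(k)K, \tag{23}$$

$$K=(q+k)^2\ln(q+k)+(q-k)^2\ln|q-k|-2q^2\ln q-2k^2\ln k.$$

From Eq. (16),

$$\sigma'(q)-\sigma'(0)=\frac G6q^4\left[\ln\frac q\Lambda-\frac7{12}\right]-2G\int_0^\infty\!dk\,k^2n(k)K_1(q,k),$$

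where $K_1(q,k)=\ell(q+k)-\ell(q-k)-2\ell(k)$.

In the terms with two thermal factors we integrate by parts, symmetrize, and use the identity

$$\partial_q\partial_k(q^2k^2K)-\partial_q[q^2k^2K_1(q,k)]-\partial_k[q^2k^2K_1(k,q)]=6qkK.$$

Their sum is $G^2J/c\gamma$, with $J=\int_0^\infty dq\,dk\,qk\,n(q)n(k)K$.

To evaluate $J$, let $Z_j=\int_0^\infty dq\,q^jn$. The identity $n(q)n(k)=n(q+k)[1+n(q)+n(k)]$ gives

$$\int_0^\infty\!dq\,dk\,qk\,n(q)n(k)\left[(q+k)^j+|q-k|^j\right]=\left[\frac16-\frac2{(j+1)(j+2)}\right]Z_{j+3}+4Z_1Z_{j+1}.$$

We differentiate at $j=2$. The last term cancels against the last two terms of $K$, leaving

$$J=\frac7{72}Z_5=\frac7{432}\int_0^\infty\! dq\,q^6\nu .$$

This cancels the contribution of the constant $-7/12$ to Eq. (23). What remains is exactly the value of $\delta c_2$ found in Sec. V.

## VII. Application to the cold unitary Fermi gas

At unitarity $c\propto\rho^{1/3}$ and $\gamma\propto\rho^{-2/3}$. Thus $u=1/3$, $w=-2/9$, $\gamma_1=-\gamma/3$, $\gamma_2=4\gamma/9$ and $\eta=128\gamma/9$. Equation (22) becomes

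$$\frac{\delta c}c=-\frac{\pi^2T^4}{270\rho c^5}\left\{39+16L(k_4)+\frac{40\pi^2}{21}\frac{\gamma T^2}{c^2}\left[731+360L(k_6)\right]-\frac{640}{567}\frac{T^2}{\rho c^3\gamma}\ln\frac{k_6}\Lambda\right\}. \tag{24}$$

The constant $39$ replaces the $43$ of Ref. [6], for either sign of $\gamma$. At fixed chemical potential it would be $40$.

The $T^6$ terms require $\gamma>0$, and the sign of $\gamma$ at unitarity is not settled [10]. Sufficiently far on the BCS side the branch is concave, and Eq. (22) applies with the appropriate equation of state.

## VIII. Conclusions

We have obtained the thermal shift of the phonon energy through seventh order, and the collisionless speed of sound through order $T^6$. Both are fixed by the $T=0$ spectrum as a function of density. The Landau interaction suggested in Ref. [6] is needed at order $T^6$, where kinetic theory reproduces the two-loop EFT result. No modification of kinetic theory is needed at order $T^4$.

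The seventh-order result does not cover convex branches, for which the two-phonon denominators vanish inside the integration region. It also excludes van der Waals tails, which add a $q^4$ term to the spectrum [14] and would have to be included for helium.

## Appendix A: The leading order from the Lagrangian

We set $c=1$. The expansion of $P(X)$ in the canonically normalized field is [6]

$$\mathcal L_3=-\frac{(1-2u)\dot\phi^3-3\dot\phi(\nabla\phi)^2}{6\sqrt\rho},$$

$$\mathcal L_4=\frac{(1-8u+10u^2-2w)\dot\phi^4-6(1-2u)\dot\phi^2(\nabla\phi)^2+3(\nabla\phi)^4}{24\rho}.$$

With two legs on shell, $W=2pq(p+q)(u+t)/\sqrt\rho$. Away from $t=1$, the three terms of Eq. (5) are

$$\frac{2\rho f}{pq}=\frac{4(u+t)^2}{1-t}+\left[w+2u-5u^2+2(1-2u)t-t^2\right]+2u^2.$$

The pole $4A^2/(1-t)$ gives $a=A^2$. The remainder averages to $w-\frac43-3A^2=\alpha_1$, in agreement with Eq. (12).

In the bracket multiplying $-\pi^2T^4/15\rho c^4$, the EFT result of Ref. [6] has $\frac12-\frac u2+2u^2$ where Eq. (22) has $\frac13$. There are two causes.

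1. The squared vertex $F_1$ of that paper depends on the loop frequency $q_0$, but it is evaluated at the pole of one propagator for both Bose factors. Using each factor's own pole replaces $F_1/E_q$ by $F_1/E_q-\partial F_1/\partial q_0$ in the nonresonant term. This adds
$$-\tfrac12\langle(u+t)(t-1+2u)\rangle=-\tfrac16+\tfrac u2-u^2 .$$
2. The zero-momentum exchange, or lollypop, diagram contributes $+u^2/2$ there. At fixed density it is the last term of Eq. (5) and contributes $-u^2/2$. At fixed $\mu$ it is absent.

These two changes turn $\frac12-\frac u2+2u^2$ into $\frac13$.

## Appendix B: Computation of the two-loop vertex correction

The lines $y,\bar y$ meet at one external vertex, the lines $z,\bar z$ meet at the other, and $x$ is exchanged. The symmetry factor is $1/2$. Define

$$D_k=\omega_k-\mathcal E_k,\qquad \Delta_y=\mathcal E_y+\mathcal E_{\bar y}-\Omega,\qquad\Delta_3=\mathcal E_x+\mathcal E_y+\mathcal E_z-\Omega,$$

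and $\Delta_z$ similarly. Partial fractions give

$$\frac1{D_yD_{\bar y}D_zD_{\bar z}D_x}=\frac1{\Delta_y\Delta_z}\left(\frac1{D_y}+\frac1{D_{\bar y}}\right)\left(\frac1{D_z}+\frac1{D_{\bar z}}\right)\frac1{D_x}.$$

The frequency sum of $1/D_xD_yD_z$ is $-H_{xyz}/\Delta_3$. The term $1/D_xD_{\bar y}D_{\bar z}$ contributes equally, as the relabeling $(x,y,z)\to(-x,\bar y,\bar z)$ shows.

The other two sums do not involve $\Omega$. They are divided differences such as $[n_B(\mathcal E_x+\mathcal E_y)-n_B(\mathcal E_{\bar z})]/(\mathcal E_x+\mathcal E_y-\mathcal E_{\bar z})$, and are smaller by a factor $\gamma Q^2$. At $\Omega=\mathcal E_p+i0$ we thus have

$$\Sigma_b=-g^4\int\frac{d^3y\,d^3z}{(2\pi)^6}\,\frac{p\,xyz\,\bar y\bar z\,H_{xyz}}{\Delta_y\Delta_z\Delta_3}. \tag{B1}$$

Set $\mathbf y_\perp=\sqrt{6\gamma}\,y\bar y\,\mathbf a$, $\mathbf z_\perp=\sqrt{6\gamma}\,z\,\mathbf b$ and $\lambda=pxy/z$. Equation (13) gives

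$$\Delta_y=3c\gamma\,py\bar y(1+a^2),\qquad\Delta_z=3c\gamma\frac{pz}{\bar z}(b^2+\bar z^2),$$

$$\Delta_3=3c\gamma\frac{\bar yz}x\left[(\mathbf b+y\mathbf a)^2+x^2+\lambda(1+a^2)\right].$$

The transverse integral of $1/\Delta_y\Delta_z\Delta_3$ is then $4\pi^2xy\bar z\,I/(3c^3\gamma p^2)$, where

$$I=\frac1{\pi^2}\int\frac{d^2a\,d^2b}{(1+a^2)(b^2+\bar z^2)\left[(\mathbf b+y\mathbf a)^2+x^2+\lambda(1+a^2)\right]}.$$

The retarded prescription amounts to a small imaginary part of $\lambda$. We combine the last two denominators with a Feynman parameter $\xi$, and integrate over $\mathbf b$ and then over $\mathbf a$. Since $\bar z=x+y$,

$$I=\int_0^1\frac{d\xi}{(x+\xi y)^2}\,\ln\left[1+\frac{(x+\xi y)^2}{(1-\xi)(\xi y^2+\lambda)}\right].$$

The denominator is a perfect square, so no dilogarithms appear. The analogous simplification of two-loop vacuum integrals at threshold masses is known [15].

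With $v=\xi\bar z/[(1-\xi)x]$ we obtain

$$\mathrm{Re}\,I=\frac1{x\bar z}\int_0^{\pm\infty}\frac{dv}{(1+v)^2}\,\ln\left|\frac{(\bar z+vx)(\bar x+vz)}{y(p+v\bar y)}\right|,$$

where the sign is that of $\bar z/x$. A primitive of $\ln|Mv+N|/(1+v)^2$ is

$$-\frac{\ln|Mv+N|}{1+v}+\frac M{M-N}\ln\left|\frac{Mv+N}{1+v}\right|.$$

It is continuous at $v=-N/M$, and its singularities at $v=-1$ cancel in the sum over the four factors. Its value at either infinity minus its value at zero is $[\ell(M)-\ell(N)]/(M-N)$. Therefore, for all signs of the momenta,

$$\mathrm{Re}\,I=\frac{\ell(\bar x)+\ell(\bar y)+\ell(\bar z)-\ell(x)-\ell(y)-\ell(z)-\ell(p)}{xy\bar z}. \tag{B2}$$

Inserting this in Eq. (B1) gives Eq. (18). Setting $p=0$ and rescaling $\mathbf a$ gives the integral used in Sec. VI,

$$\int\frac{d^2a\,d^2b}{(a^2+y^2)\,[b^2+(x+y)^2]\,[(\mathbf a+\mathbf b)^2+x^2]}=2\pi^2\,\frac{\ell(x+y)-\ell(x)-\ell(y)}{xy(x+y)}. \tag{B3}$$
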